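# Factorizations in the finite classical groups: analogues of the formulas of Jucys, Jackson and Hurwitz

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count factorizations in finite classical groups by the fixed space dimensions of the factors. The relevant class sums combine into one central element, and we show that it acts on every irreducible representation as an explicit product of linear factors, in every characteristic. We deduce a single closed formula for factorizations of Singer cycles in symplectic, orthogonal and unitary groups. In $GL_n(q)$ we count factorizations of every element. In particular, minimal reflection factorizations of regular semisimple elements are counted by the all-genus Hurwitz series of $S_n$, evaluated at $\log q$.

## 1. Introduction

Three results underlie the enumeration of factorizations in $S_n$. Jucys showed that $\sum_\sigma x^{\mathrm{cycles}(\sigma)}\sigma$ acts on the irreducible representation $\lambda$ by $\prod_{\square\in\lambda}(x+\operatorname{cont}\square)$, where the content of a box is its column index minus its row index. Jackson counted factorizations of a long cycle by the numbers of cycles of the factors. Hurwitz counted minimal transitive factorizations of an arbitrary permutation into transpositions.

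For $g$ acting on an $n$-dimensional space, put $\operatorname{fix} g=\dim\ker(g-1)$ and $\operatorname{rk} g=n-\operatorname{fix} g$. A *reflection* is an element with $\operatorname{rk} g=1$.

### Previous results

Lewis, Reiner and Stanton [LRS] counted reflection factorizations of a Singer cycle in $GL_n(q)$. There are $(q^n-1)^{n-1}$ shortest ones. Huang, Lewis and Reiner [HLR] counted rank-additive factorizations of an irreducible element of $GL_n(q)$. Lewis and Morales [LM] allowed arbitrary ranks, which gives the analogue of Jackson's formula. Lewis and Vinroot [LV] extended the reflection count for Singer cycles to special linear and unitary groups. All of these results concern irreducible elements, and none covers symplectic or orthogonal groups.

For the other classical groups, the distribution of $\operatorname{fix} g$ is due to Rudvalis and Shinoda (see [FS]). This is the case of the trivial representation in Theorem A. For odd $q$, the Howe correspondence (see [Pan]) decomposes the characters $q^{N\operatorname{fix} g}$, and Li, Shan and Zhang [LSZ] study the operator $X$ used below through a Heisenberg action. I know of no earlier product formula for the fixed space class sums of these groups.

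### A Jucys formula

In Theorems A and B, $G$ is the full isometry group of an $n$-dimensional space $V$ over $\mathbb F_v$. The form is nondegenerate alternating, quadratic with nondegenerate polarization, or nondegenerate Hermitian. The prime power $q$ is arbitrary, and
$$(v,t)=(q,q)\ \text{ for } Sp_n(q),\qquad (q,1)\ \text{ for } O_n^{\pm}(q),\,O_n(q),\qquad (q^2,q)\ \text{ for } U_n(q).$$
"Isotropic" means totally isotropic, and totally singular in the orthogonal case. Define
$$\varphi_j(y)=\prod_{i=0}^{j-1}(v^iy-t),\qquad p_d(y)=\sum_{j=0}^d{d\brack j}_v\varphi_j(y),\qquad C(y)=\sum_{g\in G}p_{\operatorname{fix} g}(y)\,g .$$
The polynomial $p_d$ is a rescaled Al-Salam–Carlitz polynomial with leading term $v^{\binom d2}y^d$. So $C(y)$ determines all the class sums $\sum_{\operatorname{fix} g=d}g$. Let $C_\pi(y)$ be the scalar by which it acts on an irreducible representation $\pi$.

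For an isotropic line $L$, let $G_L$ be the subgroup that stabilizes $L$ and acts trivially on $L^\perp/L$. Call $\pi$ *primitive* if no $G_L$ fixes a nonzero vector of $\pi$.

Let $V'$ be the orthogonal sum of $V$ and a hyperbolic plane, with isometry group $G'$. The stabilizer of an isotropic line of $V'$ maps onto $G$. Let $I(\pi)$ be the representation of $G'$ induced from the pullback of $\pi$. Every non-primitive irreducible representation of $G'$ occurs in some $I(\pi)$.

**Theorem A.** *Every irreducible representation $\pi$ of $G$ has a label $(a,b;\alpha,\beta)$, where $a+b=n$ and $\alpha,\beta$ are partitions with at most $a,b$ parts, such that*
$$C_\pi(y)=v^{\binom n2}\prod_{i=1}^a\bigl(y-t\,v^{-(\alpha_i+a-i)}\bigr)\prod_{i=1}^b\bigl(y+v^{-(\beta_i+b-i)}\bigr).$$

1. *If $\pi$ is primitive, then $\alpha=\beta=\emptyset$, and $a$ is the least dimension of a subspace whose pointwise stabilizer fixes a nonzero vector of $\pi$.*
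2. *The labels occurring in $I(\pi)$ are exactly the $(a+1,b+1;\alpha',\beta')$ obtained by adding one box $\square$ to $(\alpha,\beta)$. The constituents with a given label form an eigenspace of the standard intertwining operator $X$ of §3. The eigenvalue is $t\,v^{b-\operatorname{cont}\square}$ if $\square$ is added to $\alpha$, and $-v^{a-\operatorname{cont}\square}$ if it is added to $\beta$.*

Proposition 5 gives the version for $GL_n(q)$. By Frobenius' formula, Theorem A makes explicit every factor $C_\pi$ in
$$\sum_{u_1\cdots u_k=g}\ \prod_i p_{\operatorname{fix} u_i}(y_i)=\frac1{|G|}\sum_\pi\chi_\pi(1)\chi_\pi(g^{-1})\prod_iC_\pi(y_i)\qquad(g\in G).$$

Let $H(\pi)$ be the set of roots of $C_\pi$. Comparing coefficients of $y^{n-1}$ shows that the sum of all reflections acts on $\pi$ by
$$(t-1)\frac{v^n-1}{v-1}-v^{n-1}\sum_{\eta\in H(\pi)}\eta. \tag{1}$$

### A Jackson formula

Suppose that $n\ge2$ and that $c\in G$ acts irreducibly on $V$. Then $G$ is one of the groups in the table, and the centralizer $T$ of $c$ is cyclic of order $Q+1$, where $Q=v^{n/2}$ [Hu]. The table defines a set $\mathcal E$ of $n$ numbers and a constant $\zeta$.

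| $G$ | $\mathcal E$ | $\zeta$ |
|---|---|---|
| $Sp_{2m}(q)$ | $\{1,q,\dots,q^m\}\cup\{-q,\dots,-q^{m-1}\}$ | $1$ |
| $O^-_{2m}(q)$ | $\{\pm1,\pm q,\dots,\pm q^{m-1}\}$ | $0$ |
| $U_n(q)$, $n$ odd | $\{1,-q,\dots,(-q)^{n-1}\}$ | $1/(q+1)$ |

Put $\kappa=Q/v$ and $P(y)=Q\prod_{\lambda\in\mathcal E}(\kappa y-\lambda)$.

**Theorem B.** *For every $k\geq 1$,*
$$\sum_{u_1\cdots u_k=c}\ \prod_{i=1}^k p_{\operatorname{fix} u_i}(y_i)=\sum_{i=1}^k\ \prod_{j\ne i}P(y_j)\,\frac{y_j+y_i/Q}{y_j-y_i}.$$
*Moreover:*

1. *If $m_i\ge1$ and $\sum m_i=n$, the number of factorizations with $\operatorname{rk} u_i=m_i$ is $v^{\sum_{i<j}m_im_j}(1+1/Q)^{k-1}$.*
2. *The numbers $N_\ell$ of factorizations of $c$ into $\ell$ reflections satisfy*
$$\sum_\ell N_\ell\,x^\ell=\frac{(Q+1)^{n-1}x^n}{\prod_{\lambda\in\mathcal E\cup\{0\}}\bigl(1-(Q+1)(\lambda-\zeta)x\bigr)}.$$

Thus $N_n=|T|^{n-1}$ in every type. For $Sp_4(2)\cong S_6$ and $O_4^-(2)\cong S_5$ this is Cayley's number $5^3$. The unitary case of part 2 recovers the formula of [LV] for $U_n(q)$.

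### A Hurwitz formula

Now let $G=GL_n(q)=GL(V)$. Let $\chi^\mu$ be the unipotent character of $GL_{|\mu|}(q)$ indexed by $\mu$, with $\chi^{(r)}$ trivial. Equivalently, the coefficient of $x^\alpha$ in $\sum_\mu\chi^\mu(g)s_\mu(x)$ counts the $g$-stable flags of type $\alpha$.

Write $\{k\}!=\prod_{i=1}^k(q^i-1)$. Let $d_{\lambda/\mu}$ be the image of the skew Schur function $s_{\lambda/\mu}$ under $h_k\mapsto1/\{k\}!$. Let $\operatorname{cont}\mu$ be the sum of the contents of $\mu$, and put
$$e(r)=\binom n2-\binom{n-r}2,\qquad I_\mu(g)=\sum_{\substack{U\subseteq\ker(g-1)\\ \dim V/U=|\mu|}}\chi^\mu(g|_{V/U}).$$

Fix a permutation of cycle type $\nu$. Let $\mathcal H_\nu(x)$ be the exponential generating function, by length, of its factorizations into transpositions. Let $\mathcal H^\circ_\nu(x)$ count only the transitive ones.

**Theorem C.** *Let $g\in GL_n(q)$, and let $\mathbf m=(m_1,\dots,m_k)$ with $0\le m_i\le n$ and sum $N$.*

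1. *For every $g$,*
$$\sum_{u_1\cdots u_k=g}\ \prod_i{\operatorname{fix} u_i\brack n-m_i}_q=\sum_{|\mu|\le\min(n,N)}q^{\sum_i e(m_i)-e(|\mu|)}\,b^\mu_{\mathbf m}\,I_\mu(g),$$
*where $b^\mu_{\mathbf m}=\sum_{\lambda\subseteq\mu}(-1)^{|\mu/\lambda|}\,d_{\mu'/\lambda'}\,d_\lambda^{\,1-k}\prod_id_{\lambda/(m_i)}$.*
2. *If $N=\operatorname{rk} g$, the number of factorizations with $\operatorname{rk} u_i=m_i$ is*
$$q^{\sum_{i<j}m_im_j-\sum_i\binom{m_i}2}\sum_{\mu\vdash N}K_{\mu,\mathbf m}\,q^{\operatorname{cont}\mu}\,\chi^\mu\bigl(g|_{V/\ker(g-1)}\bigr),$$
*where $K_{\mu,\mathbf m}$ is the Kostka number.*
3. *Suppose that $\operatorname{fix} g=0$ and that the characteristic polynomial of $g$ is squarefree, with irreducible factors of degrees $\nu_1,\dots,\nu_l$. Then the number of factorizations of $g$ into $n$ reflections is*
$$n!\,q^{\binom n2}\,\mathcal H_\nu(\log q).$$
4. *For $g$ as in part 3, let $a_1,\dots,a_n\in\mathbb F_q^\times$ have product $\det g$. Assume that $\prod_{i\in J}a_i\neq\det(g|_U)$ whenever $U$ is a proper nonzero $g$-stable subspace and $|J|=\dim U$. Then the number of factorizations into reflections of determinants $a_1,\dots,a_n$ is*
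$$n!\,q^{\binom n2}(q-1)^{1-n}\,\mathcal H^\circ_\nu(\log q).$$

So genus zero in $GL_n(q)$ encodes all genera in $S_n$. For $\nu=(n)$, part 3 shows that the count $(q^n-1)^{n-1}$ is Jackson's formula $\mathcal H_{(n)}(x)=(e^{nx/2}-e^{-nx/2})^{n-1}/n!$. By Hurwitz's formula, the expression in part 4, divided by $(q-1)^{l-1}$, tends to
$$n!\;n^{l-3}\prod_i\frac{\nu_i^{\nu_i}}{(\nu_i-1)!}\qquad\text{as } q\to1.$$
For split $g$, part 4 is closely related to the point counts of character varieties in [HLRV, HMW].

The proofs below are not bijective. For reducible elements outside $GL_n(q)$, the count is left as the character sum following Theorem A.

## 2. The polynomials $p_d$ and Lagrangians

Put $p_{-1}=0$ and $r_d=yp_{d+1}-tp_d$.

**Lemma 1.** *For $d\ge0$,*
$$p_{d+1}+(t-1)p_d+t(v^d-1)p_{d-1}=v^dy\,p_d, \tag{2}$$
$$r_d(y)=(y-t)(y+1)\,p_d(vy). \tag{3}$$

*Proof.* We have $y\varphi_j=v^{-j}(\varphi_{j+1}+t\varphi_j)$. Comparing coefficients of $\varphi_j$ reduces (2) to the identities
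$${d+1\brack j}-{d\brack j}=v^{d+1-j}{d\brack j-1},\qquad (v^d-1){d-1\brack j}=(v^{d-j}-1){d\brack j}.$$
Now subtract $t$ times (2) at $d$ from $y$ times (2) at $d+1$. The result says that the $r_d$ satisfy (2) with $y$ replaced by $vy$. Since $r_0=(y-t)(y+1)$, this proves (3). ∎

Let $W$ be an orthogonal sum of hyperbolic planes, of the same kind as $V$. A *Lagrangian* is a maximal isotropic subspace of $W$.

**Lemma 2.** *Let $\Lambda,\Delta$ be Lagrangians, and put $d=\dim\Lambda\cap\Delta$. Let $\mathcal A$ be a set of hyperplanes of $\Lambda$, of which a fraction $\rho$ contain $\Lambda\cap\Delta$. Then, summing over Lagrangians $\Lambda'$,*
$$\sum_{\Lambda':\ \Lambda'\cap\Lambda\in\mathcal A}p_{\dim\Lambda'\cap\Delta}=|\mathcal A|\,\bigl(yp_d+(\rho v^d-1)r_{d-1}\bigr).$$

*Proof.* A hyperplane $A$ of $\Lambda$ lies in exactly $t+1$ Lagrangians. Also $\dim A^\perp\cap\Delta=\dim A\cap\Delta+1$. So exactly one of them, namely $A+(A^\perp\cap\Delta)$, meets $\Delta$ in dimension $\dim A\cap\Delta+1$. The others meet $\Delta$ in $A\cap\Delta$.

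Hence $A$ contributes $p_{d+1}+(t-1)p_d$ if it contains $\Lambda\cap\Delta$, and $tp_{d-1}$ otherwise. Apply (2). ∎

The next proposition is a form of the known spectrum of the dual polar graphs [St]. Put
$$P_{a,b}(y)=v^{ab}\prod_{i=0}^{a-1}(v^iy-t)\prod_{i=0}^{b-1}(v^iy+1).$$
This is the polynomial of Theorem A for the label $(a,b;\emptyset,\emptyset)$.

**Proposition 3.** *Let $\dim W=2n$, and let $K(y)$ be the operator with matrix $(p_{\dim\Lambda\cap\Lambda'}(y))$ on functions on the Lagrangians. It has an eigenbasis independent of $y$, with eigenvalues among the $P_{a,b}(y)$ for $a+b=n$.*

*Proof.* We use induction on $n$. The case $n=0$ is trivial.

Fix an isotropic line $\ell$, and let $\bar\Lambda$ be the image of $\Lambda\cap\ell^\perp$ in $\ell^\perp/\ell$. Let $f$ be an eigenfunction for $\ell^\perp/\ell$, with eigenvalue $\mu=P_{a,b}$, where $a+b=n-1$. Write $f(\bar\Lambda)=f_0(\Lambda)+f_1(\Lambda)$, where $f_0$ is supported on the Lagrangians containing $\ell$ and $f_1$ on the others. As $\ell$ and $f$ vary, the functions $f_0$ span all functions.

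Put $\bar d=\dim\bar\Lambda\cap\bar\Lambda'$. Then $\dim\Lambda\cap\Lambda'$ is $\bar d+1$ if both Lagrangians contain $\ell$, and $\bar d$ if exactly one does. Hence $Kf_0=\mu^+f_0+\mu f_1$, where by (3)
$$\mu^+=\frac{t\mu(y)+(y-t)(y+1)\mu(vy)}y=\mu\cdot(v^{n-1}y+v^a-tv^b).$$

Let $\Lambda_0\supset\ell$ be a Lagrangian. The Lagrangians $\Lambda'\not\supset\ell$ with $\bar\Lambda'=\bar\Lambda_0$ are those that meet $\Lambda_0$ in one of the $v^{n-1}$ complements of $\ell$. If $\Lambda\not\supset\ell$, a fraction $v^{-\bar d}$ of these complements contain $\Lambda\cap\Lambda_0$. So Lemma 2 and the previous paragraph give
$$Kf_1=tv^{n-1}\mu f_0+v^{n-1}y\mu f_1 .$$

Thus $K$ acts on $\langle f_0,f_1\rangle$ as $\mu\cdot(v^{n-1}y+M)$, where
$$M=\begin{pmatrix}v^a-tv^b&tv^{a+b}\\1&0\end{pmatrix}.$$
This matrix has the distinct eigenvalues $v^a$ and $-tv^b$. They give $P_{a,b+1}$ and $P_{a+1,b}$. ∎

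## 3. Proof of Theorem A

We use the doubling construction of Piatetski-Shapiro and Rallis. Let $W=V\perp V^-$, where $V^-$ carries the negated form. The graph $\{(gx,x)\}$ of $g\in G$ is a Lagrangian of $W$. The graphs of $g$ and $h$ meet in dimension $\operatorname{fix}(h^{-1}g)$.

### Primitive representations

A Lagrangian $\Lambda$ that is not a graph contains $L\oplus0$ for some isotropic line $L$. Then $\Lambda\subseteq L^\perp\oplus V^-$, so $G_L\times1$ stabilizes $\Lambda$. Hence a primitive representation $\pi$ of $G\times 1$ does not occur in the functions on non-graphs.

Its isotypic component in the functions on Lagrangians therefore lies in $\mathbb C[G]$. The operator $K(y)$ preserves this component and acts on it as convolution with $C(y)$. By Proposition 3, $C_\pi=P_{a,b}$ for some $a+b=n$.

To identify $a$, write
$$C(y)=\sum_j\varphi_j(y)\sum_{\dim U=j}\ \sum_{g|_U=1}g .$$
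Each innermost sum is a positive multiple of the projection onto the vectors fixed by the pointwise stabilizer of $U$. The least $j$ for which $\varphi_j$ has nonzero coefficient in $C_\pi$ is the least $j$ with $C_\pi(tv^{-j})\ne0$, and this is $a$. This proves part 1.

### The inductive step

Assume the product formula for $\pi$. For each isotropic line $L\subset V'$, fix an isometry of $V_L=L^\perp/L$ with $V$. Then $I(\pi)=\bigoplus_L\pi$.

Consider triples $\omega=(L',L,\psi)$, where $\psi:V_L\to V_{L'}$ is an isometry. Let $[\omega]$ be the operator that maps the $L$-summand to the $L'$-summand by $\pi(\psi)$ and kills the other summands. An element $g\in G'$ acts by $\sum_L[gL,L,\bar g]$, where $\bar g$ is the induced isometry.

If $L,L'$ are not orthogonal, there is a canonical isometry $V_L\cong L^\perp\cap L'^\perp\cong V_{L'}$. Define
$$X=\sum_{L\not\perp L'}[L',L,\mathrm{can}].$$
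This operator commutes with $G'$. It is self-adjoint, hence diagonalizable.

Let $\Delta$ be the diagonal of $V'\perp V'^-$. To $\omega$ attach the Lagrangian
$$\Lambda_\omega=\{(x',x)\in L'^\perp\oplus L^\perp:\ \bar x'=\psi\bar x\},$$
which contains the plane $E=L'\oplus L$. Put
$$d(\omega)=\dim\Lambda_\omega\cap\Delta,\qquad B(y)=\sum_\omega p_{d(\omega)}(y)\,[\omega].$$

For a line $\ell\subset E$, exactly $v^n$ hyperplanes of $\Lambda_\omega$ meet $E$ in $\ell$. Let $\mathcal N(\omega,\ell)$ be the set of the $tv^n$ Lagrangians that meet $\Lambda_\omega$ in one of these hyperplanes.

If $L\ne L'$, then $E\cap\Delta=0$, and a fraction $v^{-d(\omega)}$ of these hyperplanes contain $\Lambda_\omega\cap\Delta$. If $L=L'$, then $E\cap\Delta$ is a line $\ell_0$ and $d(\omega)=1+\operatorname{fix}\psi$. In that case the fraction is $v^{1-d(\omega)}$ for $\ell=\ell_0$, and $0$ otherwise. Lemma 2 gives
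$$\sum_{\Lambda\in\mathcal N(\omega,\ell)}p_{\dim\Lambda\cap\Delta}=v^nyp_{d(\omega)}+v^n\cdot\begin{cases}0&L\ne L',\\(v-1)\,r_{\operatorname{fix}\psi}&L=L',\ \ell=\ell_0,\\-r_{\operatorname{fix}\psi}&L=L',\ \ell\ne\ell_0.\end{cases}\tag{4}$$

We next identify the sets $\mathcal N(\omega,\ell)$. There are $tv^n$ isotropic lines not orthogonal to a given one, and $|G'_L|=(v-1)tv^n$.

* Suppose that $g\in G'$ maps $L$ to $L'$ and induces $\psi$. Its graph meets $\Lambda_\omega$ in the hyperplane $\{(gx,x):x\in L^\perp\}$. It meets $E$ in one of the $v-1$ lines other than $L'\oplus0$ and $0\oplus L$. By counting, these graphs exhaust the sets $\mathcal N(\omega,\ell)$ for those $v-1$ lines.
* Suppose that $L''\not\perp L'$, and put $\omega'=(L'',L,\mathrm{can}\circ\psi)$. Then $\Lambda_{\omega'}$ meets $\Lambda_\omega$ in the hyperplane $x'\in L''^\perp$, and it meets $E$ in $0\oplus L$. By counting, these Lagrangians exhaust $\mathcal N(\omega,0\oplus L)$.

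Let $C'(y)$ be the central element for $G'$, acting on $I(\pi)$. Multiply (4) by $[\omega]$ and sum over $\omega$. The $v-1$ lines of the first item give $C'(y)$. The line of the second item gives $XB(y)$. By (3),
$$\sum_{\psi\in G}r_{\operatorname{fix}\psi}(y)\,\pi(\psi)=R(y):=(y-t)(y+1)\,C_\pi(vy).$$
Therefore
$$C'(y)=v^n\bigl((v-1)yB+R\bigr),\qquad XB=v^n(yB-R).$$
With $Y=v^{-n}X$, these equations become
$$B=\frac{R(y)}{y-Y},\qquad C'(y)=v^nR(y)\,\frac{vy-Y}{y-Y}. \tag{5}$$

It remains to find the spectrum of $Y$. Only triples with $L=L'$ contribute to $\operatorname{tr}B$, and $p_{d+1}=(r_d+tp_d)/y$. Hence
$$\frac{\operatorname{tr}\,(y-Y)^{-1}}{\dim I(\pi)}=\frac{R(y)+tC_\pi(y)}{yR(y)} .$$
There is no pole at $0$, because $R(0)=-tC_\pi(0)\neq 0$. The roots of $R$ are simple and form the set
$$\tilde H=\{t,-1\}\cup v^{-1}H(\pi),$$
which is the root set of the label $(a+1,b+1;\alpha,\beta)$. So the eigenvalues of $Y$ are exactly the $\eta\in\tilde H\setminus H(\pi)$. Equivalently, they are the $\eta\in\tilde H$ with $\eta/v\notin\tilde H$.

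By (5), $C'(y)$ acts on the $\eta$-eigenspace as a polynomial with leading coefficient $v^{\binom{n+2}2}$. Its root set is $\tilde H$ with $\eta$ replaced by $\eta/v$. These replacements are exactly the additions of a box $\square$, with $\eta=tv^{-a-\operatorname{cont}\square}$ for a box of $\alpha$ and $\eta=-v^{-b-\operatorname{cont}\square}$ for a box of $\beta$. This proves part 2.

Every irreducible representation is primitive or occurs in some $I(\pi)$, so Theorem A follows by induction on $n$. ∎

## 4. Proof of Theorem B

### 4.1 Results used

Let $G^\circ$ be the group of rational points of the identity component. It has index $2$ in the orthogonal case and equals $G$ otherwise. For a character $\theta$ of $T$, let $R^\theta$ be the Deligne–Lusztig character $R_T^\theta$ of $G^\circ$, induced to $G$. We use these standard facts [DL, DM].

* **(D1)** Every class function $Z$ satisfies $Z(c)=\sum_\theta\theta(c)\langle Z,R^\theta\rangle$.
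* **(D2)** $R^\theta(g)=0$ unless the semisimple part of $g$ is conjugate into $T$. On unipotent elements, $R^\theta$ is independent of $\theta$. Also $\langle1,R^\theta\rangle=\delta_{\theta,1}$.
* **(D3)** Geometric Lusztig series are disjoint and are preserved by Harish-Chandra induction.

It follows that *for $\theta\ne1$ every constituent of $R^\theta$ is primitive.* Indeed, a non-primitive representation lies over a representation of $G^\circ$ that occurs in a Harish-Chandra induction with trivial character on a factor $GL_1(v)$. Its semisimple label therefore has eigenvalue $1$ with multiplicity at least $2$ on the natural module of the dual group. A nontrivial element of the torus dual to $T$ has eigenvalue $1$ with multiplicity at most $1$.

Write $v=q^e$. Let $F$ be the $v$-power Frobenius of $\bar V=V\otimes_{\mathbb F_v}\bar{\mathbb F}_q$. Extend the form to $\bar V$, linearly in the first variable and $q^{e-1}$-semilinearly in the second. With $h=\lfloor n/2\rfloor$, let
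$$\mathcal X=\{[x]\in\mathbb P(\bar V):\ x,Fx,\dots,F^{h-1}x\text{ span an isotropic subspace},\ \langle x,F^hx\rangle\ne0\}.$$
This is the Coxeter Deligne–Lusztig variety, and its cohomology affords $R^1$. In the orthogonal case it consists of two copies of the variety for $G^\circ$, exchanged by $F$ and by $G\setminus G^\circ$.

Lusztig [Lu, Theorem 6.1 and (7.3)] proved that $F$ is semisimple on $\bigoplus_iH^i_c(\mathcal X)$, that its eigenvalues form the set $\mathcal E$, and that each eigenspace is irreducible and lies in a single degree. In the orthogonal case his statement concerns $F^2$ and $G^\circ$ on one copy, with eigenvalues $q^{2i}$ for $0\le i<m$. Since $F$ exchanges the copies, each of these splits into $\pm q^i$. Both eigenspaces are $G$-stable and irreducible.

Let $\rho_\lambda$ be the character of the $\lambda$-eigenspace, with the sign of its cohomological degree. Then $R^1=\sum_\lambda\rho_\lambda$, and the trace formula gives, for $s\ge1$,
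$$\Phi_s(g):=\#\{[x]\in\mathcal X:F^s[x]=g[x]\}=\sum_{\lambda\in\mathcal E}\lambda^s\rho_\lambda(g). \tag{6}$$
The trivial representation occurs in top degree, with $\lambda=v^{\dim\mathcal X}=t\kappa$.

### 4.2 A random matrix model

**Lemma 4.** *For $1\le s<n$ we have $\Phi_s(1)=0$ and*
$$\frac1{|G|}\sum_{g\in G}\Phi_s(g)\,p_{\operatorname{fix} g}(y)=(\kappa y)^s .$$
*Also $\Phi_n(1)=|G|/(Q+1)$.*

We show that $\operatorname{fix} g$, weighted by $\Phi_s(g)$, is distributed as the corank of a random $s\times s$ matrix. Trace forms of linearized polynomials are used in a similar way in the coding theory of Delsarte and Goethals.

*Proof.* **Step 1: the orbits of $G$ on the cone over $\mathcal X$.** Work with skew series in $\tau$ over $\bar{\mathbb F}_q$, where $\tau a=a^q\tau$. Let $*$ be the anti-involution that fixes scalars and inverts $\tau$. Let $\mathrm{CT}$ denote the constant term. The ring $\mathcal R=\bar{\mathbb F}_q[\tau^{\pm e}]$ acts on $\bar V$, with $\tau^e$ acting as $F$.

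Put $D=en/2$. Put $\varepsilon=-1$ in the symplectic case and $\varepsilon=1$ otherwise. Call
$$S=\sum_{|i|\le D,\ \ i\equiv D\ (\mathrm{mod}\ e)}s_i\tau^i$$
*admissible* if $S^*=-\varepsilon S$ and, in the orthogonal case, $s_0=0$. We claim that $G$ acts freely on the vectors $x$ with $[x]\in\mathcal X$, and that the orbits correspond bijectively to the admissible $S$ with $s_D\ne0$.

Given $x$, put $\Gamma=\sum_{j\in\mathbb Z}\langle x,F^jx\rangle\tau^{ej+e-1}$. Then $\Gamma=\Gamma_++\varepsilon\Gamma_+^*$, where $\Gamma_+$ has lowest degree exactly $D$. For $A,A'\in\mathcal R$,
$$\langle Ax,A'x\rangle=\mathrm{CT}(A\,\Gamma A'^*\tau^{1-e}). \tag{7}$$
In the orthogonal case, the quadratic form takes the value $\mathrm{CT}(A\Gamma_+A^*)$ at $Ax$.

If $A\ne0$ and $A\Gamma=0$, the extreme degrees of $A$ differ by at least $2D$. Otherwise the lowest term of $A\Gamma_+$ could not cancel. Since $Ax=0$ implies $A\Gamma=0$, the vectors $x,\dots,F^{n-1}x$ form a basis of $\bar V$.

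Write the relation among $x,\dots,F^nx$ as $(\tau^DS)x=0$, where $S$ has extreme degrees $\pm D$. The series $S\Gamma_+=-\varepsilon S\Gamma_+^*$ is supported in degrees $\ge0$ and also in degrees $\le0$. It is therefore a nonzero constant, which we normalize to $1$. Applying $*$ to $S\Gamma_+^*=-\varepsilon$ gives $\Gamma_+S^*=-\varepsilon$, so $S^*=-\varepsilon S$. In the orthogonal case, $0=\mathrm{CT}(S\Gamma_+S^*)=s_0$. Thus $S$ is admissible.

Two vectors with the same $S$ have the same $\Gamma$ and satisfy the same relation. So a unique element of $G$ maps one to the other.

Conversely, let $S$ be admissible with $s_D\neq0$. Let $\Gamma_+=S^{-1}$, expanded in increasing powers of $\tau$, and put $\Gamma=\Gamma_++\varepsilon\Gamma_+^*$. Then $S\Gamma=\Gamma S=0$, so (7) defines a form on the $n$-dimensional space $\mathcal R/\mathcal R\tau^DS$. The degree argument above shows that it is nondegenerate. In the orthogonal case the quadratic form also descends, because $S=A-A^*$ for some $A$.

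By Lang's theorem, the fixed points of $F=\tau^e$ form an $n$-dimensional $\mathbb F_v$-space. It carries a nondegenerate form of the required kind. In the orthogonal case it has minus type, because $F$ moves the maximal isotropic subspace $\langle1,\dots,\tau^{m-1}\rangle$ to the other family. So this space is isometric to $V$, and $x=1$ gives back $S$. The claim is proved.

**Step 2: fixed spaces.** Replacing $x$ by $Fx$ raises the coefficients of $S$ to the $v$-th power. So the pairs $(g,x)$ with $F^sx=gx$ map $|G|$-to-one onto the admissible $S$ over $\mathbb F_{v^s}$ with $s_D\ne0$. Each point counted by $\Phi_s(g)$ has $v^s-1$ representatives $x$ with $F^sx=gx$. Counting free coefficients shows that there are $(v^s-1)(t\kappa)^s$ such $S$.

Let $\tau$ act on $\bar{\mathbb F}_q$ as the $q$-th power. The map $u\mapsto\langle x,u\rangle$ is injective on $V$. Its image lies in $\ker S$, which has $v^n$ elements, so the image equals $\ker S$. Moreover
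$$\langle x,u\rangle^{v^s}=\langle gx,u\rangle=\langle x,g^{-1}u\rangle .$$
Hence $\operatorname{fix} g$ is the dimension of the kernel of $S$ on $\mathbb F_{v^s}$. This is the corank of the form
$$(a,b)\longmapsto\operatorname{Tr}_{\mathbb F_{v^s}/\mathbb F_v}\bigl(a\,S(b)\bigr).$$
The form is symmetric, alternating or skew-Hermitian according as $G$ is symplectic, orthogonal or unitary.

In particular $\operatorname{fix} g\le s$, so $\Phi_s(1)=0$ for $s<n$. For $s=n$, the form vanishes exactly when $s_i=0$ for $|i|<D$ and $s_D^{\,Q}=\varepsilon s_D$. There are $Q-1$ such $S$. So $\Phi_n(1)=|G|(Q-1)/(Q^2-1)$.

**Step 3: uniformity.** Let $s<n$. Every sesquilinear form on $\mathbb F_{v^s}$ is the trace form of a unique $M=\sum m_i\tau^i$, where $i\in\mathbb Z/es$ and $i\equiv D\pmod e$. It has the required symmetry exactly when $M^*=-\varepsilon M$, with $m_0=0$ in the alternating case.

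Choose representatives with $|i|\le es/2<D$. A term with $i=es/2$ can be written as $l\tau^i-\varepsilon(l\tau^i)^*$, by surjectivity of the trace or by the additive form of Hilbert's Theorem 90. So the additive map from admissible $S$ with $s_D=0$ to forms of the required symmetry is onto. Consequently the form attached to a random admissible $S$ with $s_D\ne0$ is uniformly distributed.

Finally, add a random row and column to a matrix of this symmetry type and of corank $d$. With probability $1-v^{-d}$, the new column lies outside the column space, and the corank drops by one. Otherwise, one of the $t$ possible diagonal entries raises the corank by one, and the others preserve it. By (2), the expected value of $p_{\text{corank}}(y)$ is multiplied by $y/t$. For an $s\times s$ matrix it is therefore $(y/t)^s$. Multiplying by $(t\kappa)^s$ proves the lemma. ∎

### 4.3 Completion of the proof

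Put $f(z)=\prod_{\lambda\in\mathcal E}(z-\lambda)$ and $z=\kappa y$, so that $P(y)=Qf(z)$. Note that $Q\kappa^n=v^{\binom n2}$. Let $w_\lambda=\rho_\lambda(1)/|G|$, and let $C_\lambda$ be the eigenvalue of $C(y)$ on the $\lambda$-eigenspace.

By (6) and Lemma 4, $\sum_\lambda w_\lambda\lambda^s$ is $0$ for $1\le s<n$ and is $1/(Q+1)$ for $s=n$. Hence
$$w_\lambda=\frac1{(Q+1)\lambda f'(\lambda)},\qquad w:=\sum_\lambda w_\lambda=-\frac1{(Q+1)f(0)}.$$

Lemma 4 also gives $\sum_\lambda\lambda^sw_\lambda C_\lambda=z^s$ for $1\le s<n$. By Lagrange interpolation, one solution for the unknowns $w_\lambda C_\lambda$ is $f(z)/((z-\lambda)f'(\lambda))$. The homogeneous solutions are the multiples of $(w_\lambda)$. So there is a polynomial $C_*$, independent of $\lambda$, with
$$C_\lambda=C_*+(Q+1)\frac{\lambda f(z)}{z-\lambda}. \tag{8}$$

We find $C_*$ from the trivial representation. On an anisotropic space it is primitive, with $a=0$. In $I(1)$, the constant function has $Y$-eigenvalue $t$. If $r$ is the Witt index of $V$, then §3 gives
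$$H(1)=\{t/v,\dots,t/v^r\}\cup\{-1,-1/v,\dots,-1/v^{n-r-1}\}.$$
In each row of the table, this is the set $\kappa^{-1}\mathcal E$ with $t$ replaced by $-t/Q$. Taking $\lambda=t\kappa$ in (8) now gives $C_*=P$. Therefore
$$C_\lambda(y)=P(y)\,\frac{z+\lambda/Q}{z-\lambda},\qquad\sum_\lambda w_\lambda C_\lambda=1+wP. \tag{9}$$

Next let $\theta\ne1$, and regard $C(y)$ as a class function. The function $C(y)-1$ vanishes on elements without eigenvalue $1$, and no nontrivial element of $T$ has eigenvalue $1$. By (D2), $\langle C(y)-1,R^\theta\rangle=\langle C(y)-1,R^1\rangle$. So (9) gives $\langle C(y),R^\theta\rangle=wP$.

All constituents $\pi$ of $R^\theta$ are primitive, so each $C_\pi$ is one of the $P_{a,n-a}$. So is $P$. These $n+1$ polynomials are linearly independent, as evaluation at $t,t/v,\dots$ shows. Hence the sum of $\langle R^\theta,\chi_\pi\rangle\chi_\pi(1)/|G|$, taken over the $\pi$ with a given $C_\pi$, equals $w$ if $C_\pi=P$ and $0$ otherwise.

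Let $Z$ be any polynomial in the coefficients of $C(y)$. For $\lambda\in\mathcal E\cup\{0\}$, let $Z_\lambda$ be the result of substituting $C_\lambda$ for $C$, where $C_0=P$. We have just shown that $\langle Z,R^\theta\rangle=wZ_0$ for $\theta\ne1$. Since $\sum_{\theta\ne1}\theta(c)=-1$, fact (D1) gives
$$Z(c)=\sum_{\lambda\in\mathcal E}w_\lambda Z_\lambda-wZ_0=\frac1{Q+1}\sum_{\lambda\in\mathcal E\cup\{0\}}Z_\lambda\operatorname*{Res}_{x=\lambda}\frac1{xf(x)}. \tag{10}$$

Take $Z=\prod_jC(y_j)$ and put $z_j=\kappa y_j$. Then
$$Z(c)=\frac{\prod_jP(y_j)}{Q+1}\sum_{\lambda\in\mathcal E\cup\{0\}}\operatorname*{Res}_{x=\lambda}\ \frac1{xf(x)}\prod_j\frac{z_j+x/Q}{z_j-x}. \tag{11}$$
The only other poles are at $x=z_i$, with residues
$$-\frac{Q+1}{P(y_i)}\prod_{j\ne i}\frac{y_j+y_i/Q}{y_j-y_i}.$$
All residues sum to zero, which proves the main formula.

For part 1, expand
$$\frac{z+x/Q}{z-x}=1+(1+1/Q)\sum_{m\ge1}(x/z)^m$$
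in (11). The residues of $x^N/(xf(x))$ sum to $0$ for $N<n$ and to $1$ for $N=n$. So $Z(c)$ has total degree at most $(k-1)n$, and its coefficient of $\prod y_i^{n-m_i}$ is $v^{(k-1)\binom n2}(1+1/Q)^{k-1}$. Dividing by the leading coefficients $v^{\binom{n-m_i}2}$ of the $p_{n-m_i}$ gives the stated count.

For part 2, let $Z$ be the sum of all reflections. Then (1) and (9) give $Z_\lambda=(Q+1)(\lambda-\zeta)$. Applied to $Z^\ell$, formula (10) is a divided difference. It equals $(Q+1)^{n-1}$ times the complete symmetric function $h_{\ell-n}$ of these $n+1$ numbers. ∎

## 5. Proof of Theorem C

Let $\circ$ denote parabolic induction. We use the following part of Green's theory [Mac, Ch. IV]. Each irreducible character of $GL_n(q)$ is uniquely a $\circ$-product of

* characters $(\theta\circ\det)\cdot\chi^{\lambda(\theta)}$, one for each character $\theta$ of $\mathbb F_q^\times$, and
* an irreducible character with no factor $GL_1$ in its cuspidal support.

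All such products are irreducible, and the $\chi^\lambda$ multiply as Schur functions do. For a character $\pi$ of $GL_n(q)$, the quantity $d_\pi=\pi(1)/\{n\}!$ is multiplicative under $\circ$. It equals $d_\lambda$ on $\chi^\lambda$.

Put $s_\mu^*(\lambda)=d_{\lambda/\mu}/d_\lambda$. These are $q$-analogues of the shifted Schur functions of Okounkov and Olshanski [OO]. For partitions with at most $n$ parts, put $y_i=q^{\lambda_i+n-i}$. The Jacobi–Trudi identity gives
$$s^*_\mu(\lambda)=\frac{\det\bigl(A_{\mu_j+n-j}(y_i)\bigr)}{\det\bigl(A_{n-j}(y_i)\bigr)},\qquad A_l(y)=\prod_{a=0}^{l-1}(q^{-a}y-1). \tag{12}$$
So $s^*_\mu$ is a symmetric polynomial in the $y_i$, with top term $q^{-\operatorname{cont}\mu-(n-1)|\mu|}s_\mu(y)$. Hence there is an expansion
$$\prod_is^*_{(m_i)}=\sum_{|\mu|\le N}b^\mu_{\mathbf m}s^*_\mu,\qquad\text{with}\quad b^\mu_{\mathbf m}=K_{\mu,\mathbf m}\,q^{\operatorname{cont}\mu-\sum\binom{m_i}2}\ \text{ when }|\mu|=N. \tag{13}$$
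By the antipode identity for Schur functions, the matrix $(d_{\lambda/\mu})$ has inverse $((-1)^{|\lambda/\mu|}d_{\lambda'/\mu'})$. So the coefficients in (13) are those stated in part 1.

**Part 1.** The indicator function of the identity in $GL_a(q)$ is $\delta_a=q^{-\binom a2}\sum_\pi d_\pi\pi$. For a family $\boldsymbol\mu=(\mu(\theta))$ of total size $r\le n$, let $I_{\boldsymbol\mu}$ be the $\circ$-product of the characters $(\theta\circ\det)\cdot\chi^{\mu(\theta)}$ and of $\delta_{n-r}$. Multiplying out gives
$$I_{\boldsymbol\mu}=\sum_\pi q^{e(r)}\prod_\theta s^*_{\mu(\theta)}(\lambda(\theta))\cdot\frac{\pi(1)\,\pi}{|G|}. \tag{14}$$
The functions $\pi(1)\pi/|G|$ are orthogonal idempotents for convolution.

A family supported at $\theta=1$ gives the function $I_\mu$ of §1, and $I_{(m)}(u)={\operatorname{fix} u\brack n-m}_q$. Since $s_\mu^*(\lambda)=0$ unless $\mu\subseteq\lambda$, equations (13) and (14) prove part 1.

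**Part 2.** Let $N=\operatorname{rk} g$. Rank is subadditive, so the left side of part 1 counts exactly the factorizations with $\operatorname{rk} u_i=m_i$. On the right side, $I_\mu(g)=0$ for $|\mu|<N$. Now use (13) and the identity $\sum e(m_i)-e(N)=\sum_{i<j}m_im_j$.

**Part 3.** The $g$-stable subspaces are the sums of its irreducible summands. So $g$ has as many stable flags of each type as a permutation of cycle type $\nu$ has stable flags of subsets. Hence $\chi^\mu(g)$ is the $S_n$-character value $\chi^\mu_\nu$. Put $f^\mu=K_{\mu,(1^n)}$. Part 2 gives the count
$$q^{\binom n2}\sum_{\mu\vdash n}f^\mu\chi^\mu_\nu\,q^{\operatorname{cont}\mu}.$$
The sum of the transpositions acts on the representation $\mu$ by $\operatorname{cont}\mu$. So Frobenius' formula reads $n!\,\mathcal H_\nu(x)=\sum_\mu f^\mu\chi^\mu_\nu e^{x\operatorname{cont}\mu}$, and part 3 follows.

**Part 4.** Fix characters $\theta_1,\dots,\theta_n$ of $\mathbb F_q^\times$, with $\theta$ occurring $n_\theta$ times. Let $\mathcal W$ be the sum of $\prod\theta_i(\det u_i)$ over the factorizations of $g$ into $n$ reflections. It is the value at $g$ of the convolution of the functions $\theta_i\circ\delta_{n-1}$.

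Apply (14), and apply (13) to each $\theta$ separately. Families of total size less than $n$ vanish at $g$. We obtain
$$\mathcal W=q^{\binom n2}\sum_{V=\bigoplus V_\theta}\ \prod_\theta\theta(\det g|_{V_\theta})\;n_\theta!\;\mathcal H_{\nu(V_\theta)}(\log q).$$
Here $V_\theta$ is $g$-stable of dimension $n_\theta$, and $\nu(V_\theta)$ lists the dimensions of its irreducible summands.

Splitting a transposition factorization into orbits expresses $\mathcal H$ as a sum, over set partitions of the cycles, of products of series $\mathcal H^\circ$. The multinomial coefficients that arise count the ways to distribute the indices $i$ among the blocks. Thus
$$\mathcal W=q^{\binom n2}\sum_{\{(U,J)\}}\ \prod_{(U,J)}\theta_J(\det g|_U)\;|J|!\;\mathcal H^\circ_{\nu(U)}(\log q).$$
The sum is over sets of pairs in which the $U$ are nonzero stable subspaces with direct sum $V$, the $J$ partition $\{1,\dots,n\}$, $|J|=\dim U$, and $\theta_i$ has a constant value $\theta_J$ on $J$.

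Multiply by $\prod\theta_i(a_i)^{-1}$ and average over all the $\theta_i$. A pair $(U,J)$ acquires the factor $(q-1)^{1-|J|}$ if $\prod_{i\in J}a_i=\det g|_U$, and the factor $0$ otherwise. By hypothesis only the term $U=V$ survives. ∎

We finish with the counterpart of Theorem A for the general linear group.

**Proposition 5.** *On an irreducible representation of $GL_n(q)$ with $\lambda(1)=\lambda$, the central element*
$$\sum_{m=0}^nq^{m(m-1)}\prod_{j=n+m}^{2n-1}(x-q^j)\sum_g{\operatorname{fix} g\brack n-m}_q\,g$$
*acts by $\prod_{i=1}^n\bigl(x-q^{\,n-1+i-\lambda'_i}\bigr)$.*

*Proof.* By (12) and (14), $q^{m(m-1)}I_{(m)}$ acts by the divided difference of $\prod_{0\le j<m+n-1}(y-q^j)$ at $y_1,\dots,y_n$. At each $y=y_i$ we have Newton's expansion
$$\frac1{x-y}=\sum_{l=0}^{2n-1}\frac{\prod_{0\le j<l}(y-q^j)}{\prod_{0\le j\le l}(x-q^j)}.$$
Taking divided differences shows that the element acts by $\prod_{j=0}^{2n-1}(x-q^j)\big/\prod_i(x-y_i)$. The numbers $\lambda_i+n-i$ and $n-1+i-\lambda_i'$ partition $\{0,\dots,2n-1\}$ [Mac, I.1.7], which gives the result. ∎
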